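\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IGr}{\mathrm{IGr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Secondary staircase complexes\\ as multiplication by the symplectic form}
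\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Novikov's theorem on secondary staircase complexes on the symplectic isotropic Grassmannians~\(\IGr(k,2n)\).
We identify their terms with homogeneous components of a sheaf of supercommutative algebras,
and define the differential as multiplication by an odd element built from the symplectic form.
After one change of variables, the fiber of this algebra becomes the tensor product of a Koszul complex and the cone of the Lefschetz map.
The argument treats all~\(k\) at once.
\end{abstract}

\section{Introduction}

To prove that an exceptional collection on a homogeneous variety is full,
one usually needs a supply of exact sequences of equivariant vector bundles.
On ordinary Grassmannians, whose derived categories were described by Kapranov~\cite{Kap},
such a supply is provided by the \emph{staircase complexes} of Fonarev~\cite{F13,F15}.

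On symplectic isotropic Grassmannians further sequences, which involve the symplectic form, are needed.
They first took the shape of bicomplexes, in the work of Kuznetsov~\cite{Kuz} on~\(\IGr(2,2n)\) and of Guseva~\cite{Gus} on~\(\IGr(3,8)\).
Novikov~\cite{Nov} found the general pattern: on every~\(\IGr(k,2n)\), certain truncations of staircase complexes
are the terms of new complexes, the \emph{secondary staircase complexes}, which have at most one non-zero cohomology sheaf.
Guseva and Novikov~\cite{GN} then extended the construction to other weights
and used it to prove fullness of the Kuznetsov--Polishchuk collections~\cite{KP} in type~\(C\).

The proof in~\cite{Nov} has two stages.
For~\(k = 2\), a linear combination of two natural maps is written down,
and a calculation shows that it preserves the relevant subbundles and squares to zero.
The result is then carried to~\(k \ge 3\) by a Fourier--Mukai functor,
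whose action on the terms and on the cohomology is found by two Borel--Bott--Weil computations.
The complexes of~\cite{GN} are also obtained as Fourier--Mukai transforms of those for~\(k = 2\), and we know of no other proof.
The purpose of this paper is to replace both stages by one direct argument.

We now fix the notation needed for the statement.
Let~\(\dim V = 2n\) and~\(2 \le k \le n\).
On~\(\Gr(k,V)\) we have the tautological subbundle~\(\cU\), its annihilator~\(\cU^\perp \subset V^\vee \otimes \cO\), and~\(\cO(-1) = \wedge^k\cU\).
We write~\(\Sigma^{a,b}\) for the Schur functor of weight~\((a,b,0,\dots,0)\).
For~\(2n - k \ge a \ge b \ge 0\), the bundle~\(\cK^{a,b}\) is obtained by truncating the staircase complex of~\(\Sigma^{a,b}\cU^\vee\),
so that there is a \(\GL(V)\)-equivariant exact sequence
\begin{multline}
\label{eq:def-k}
0 \to \cK^{a,b} \to
\wedge^{a+1}V^\vee \otimes \Sigma^{b-1,0}\cU^\vee \to \dots \to
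\wedge^{a-b+2}V^\vee \otimes \Sigma^{b-1,b-1}\cU^\vee \\ \to
\wedge^{a-b}V^\vee \otimes \Sigma^{b,b}\cU^\vee \to \dots \to
V^\vee \otimes \Sigma^{a-1,b}\cU^\vee \to
\Sigma^{a,b}\cU^\vee \to 0.
\end{multline}
For~\(b = 0\) the terms involving~\(\Sigma^{b-1,i}\) are absent, and~\(\cK^{a,0} \cong \wedge^a\cU^\perp\).

Let~\(\omega \in \wedge^2V^\vee\) be a symplectic form.
We keep the same letters for the restrictions of the above bundles to the isotropic Grassmannian~\(\IGr(k,V)\).
There~\(\omega\) embeds~\(\cU\) into~\(\cU^\perp\).
The quotient~\(\cS \coloneqq \cU^\perp/\cU\) has rank~\(2(n-k)\), and~\(\omega\) induces a non-degenerate section~\(\omega_\cS\) of~\(\wedge^2\cS\).
We put
\begin{equation*}
\wedge^i_\Sp\cS \coloneqq \operatorname{Coker}\big(\wedge^{i-2}\cS \xrightarrow{\ \omega_\cS\ } \wedge^i\cS\big),
\qquad 0 \le i \le n-k.
\end{equation*}

\begin{theorem}[{\cite[Theorem~1.1]{Nov}}]
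\label{thm:main}
Let~\(0 \le t \le 2n-k\). On~\(\IGr(k,V)\) there exists an \(\Sp(V)\)-equivariant complex
\begin{equation}
\label{eq:kt}
\cK_t^\bullet = \Big\{ \cK^{2n-k-t,0} \to \cK^{2n-k-t+1,1} \to \dots \to \cK^{2n-k,t} \Big\},
\end{equation}
placed in degrees~\(0,\dots,t\), with
\begin{equation}
\label{eq:cohomology}
\cH^i(\cK_t^\bullet) \cong
\begin{cases}
\wedge_\Sp^{t}\cS(-1), & \text{if~\(i = 0\) and~\(0 \le t \le n-k\)},\\
\wedge_\Sp^{2(n-k+1)-t}\cS(-1), & \text{if~\(i = 1\) and~\(n-k+2 \le t \le 2(n-k+1)\)},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
Thus~\(\cK_t^\bullet\) is acyclic for~\(t = n-k+1\) and for~\(2n-2k+3 \le t \le 2n-k\).
\end{theorem}

\begin{remark}
The first acyclic value is printed in~\cite{Nov} as~\(t = n-1\), which is the value of~\(n-k+1\) for~\(k = 2\).
In general this is a misprint, as it contradicts~\eqref{eq:cohomology}:
for~\(k = n = 3\) the terms of~\(\cK_2^\bullet\) have ranks~\(3\), \(10\), \(6\).
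Also, in~\cite{Nov} the bundles~\(\cK^{a,b}\) are introduced both by~\eqref{eq:def-k}
and as duals of the bundles~\(\cE^{\lambda,\mu}\) of~\cite{F15}.
With the conventions of~\cite{F15}, the second description requires a change of indices and a twist, as one sees already for~\(b = 0\).
We take~\eqref{eq:def-k} as the definition; it is the description on which the proof in~\cite{Nov} is based.
\end{remark}

Our main observation is that the bundles~\(\cK^{a,b}\) can be multiplied.
In Proposition~\ref{prop:components} we identify them with components of a bigraded supercommutative algebra~\(\cR\) on~\(\Gr(k,V)\),
and in Lemma~\ref{lem:free} we find free generators of its fibers.
Over~\(\IGr(k,V)\) the form~\(\omega\) is a section of
\begin{equation*}
\cK^{1,1} = \operatorname{Ker}\big(\wedge^2V^\vee \otimes \cO \to \wedge^2\cU^\vee\big).
\end{equation*}
This component of~\(\cR\) is \emph{odd}, so multiplication by the section is a differential.
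In terms of the free generators the section is~\(\sum y_ip_i + \eps\omega_S\), see~\eqref{eq:key},
and Proposition~\ref{prop:two-term} reads off the cohomology from this formula.
Besides the description of staircase complexes, we only use exactness of the Koszul complex
and the Lefschetz isomorphisms for a symplectic vector space.

The idea of reducing the cohomology to a Koszul complex and the map~\(\omega_\cS\) by splitting the tautological sequence at a point
is taken from the case~\(k = 2\) in~\cite[Section~2]{Nov}.
Two of our devices are familiar from other subjects.
The cone of multiplication by~\(\omega\), which can be encoded by an extra odd variable,
is used for differential forms on symplectic manifolds in~\cite{BEGN,TT}.
The substitution in Lemma~\ref{lem:free} is modeled on the chiral coordinates of supersymmetry, see~\cite[Chapter~V]{WB}.

\subsection*{Notation and conventions}

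The base field~\(\Bbbk\) is algebraically closed and has characteristic zero.
Wedge and symmetric powers with negative exponent vanish.
The fiber at a point~\([U]\) of a bundle denoted by a calligraphic letter is denoted by the same italic letter.
An equivariant morphism of vector bundles on a homogeneous variety has constant rank,
so kernels and cohomology sheaves of such morphisms are vector bundles and can be computed fiberwise.

\section{Ordinary Grassmannians}

In this section we work on~\(\Gr(k,V)\) and construct the algebra~\(\cR\). The symplectic form plays no role here.

Fix a point~\([U]\), a basis~\(e_1,\dots,e_k\) of~\(U\), and the dual basis~\(x_1,\dots,x_k\) of~\(U^\vee\).
Elements of~\(\wedge^\bullet V^\vee \otimes \Sy^\bullet U^\vee\) are skew forms on~\(V\) whose coefficients are polynomials in the~\(x_i\).
For~\(u \in U\) let~\(\iota_u\) be the contraction of the form with~\(u\), and let~\(\partial_u\) be the derivative of the coefficients along~\(u\).
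For~\(u = e_i\) we write~\(\iota_i\) and~\(\partial_i\).
The operators~\(\iota_i\) anticommute with each other and commute with the~\(\partial_j\).

\subsection{Vector bundles~\texorpdfstring{\(\cK^{a,b}\)}{K(a,b)}}

By~\eqref{eq:def-k}, the bundle~\(\cK^{a,b}\) is the kernel of one differential of a staircase complex.
Up to a non-zero scalar, this differential is the natural contraction map, whose fiber is
\begin{equation}
\label{eq:first-map}
\begin{aligned}
\wedge^{a}V^\vee &\to \wedge^{a-1}V^\vee \otimes U^\vee,
&\quad \alpha &\mapsto \textstyle\sum_i \iota_i\alpha \otimes x_i,
&\quad &\text{if~\(b = 0\)},\\
\wedge^{a+1}V^\vee &\to \wedge^{a-1}V^\vee \otimes \wedge^2U^\vee,
&\quad \beta &\mapsto \textstyle\sum_{i<j} \iota_i\iota_j\beta \otimes (x_i \wedge x_j),
&\quad &\text{if~\(b = 1\)},\\
\wedge^{a+1}V^\vee \otimes \Sy^{b-1}U^\vee &\to \wedge^{a}V^\vee \otimes \Sigma^{b-1,1}U^\vee,
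&\quad \beta &\mapsto \big[\textstyle\sum_i \iota_i\beta \otimes x_i\big],
&\quad &\text{if~\(b \ge 2\)}.
\end{aligned}
\end{equation}
In the last line the brackets denote the class in the quotient given by the Pieri formula:
\begin{equation}
\label{eq:hook}
\Sigma^{b-1,1}U^\vee = \big(\Sy^{b-1}U^\vee \otimes U^\vee\big) \big/ \big\{ \textstyle\sum_i \partial_if \otimes x_i \mid f \in \Sy^bU^\vee \big\}.
\end{equation}

\begin{remark}
This description is standard, and it is forced by exactness and equivariance of~\eqref{eq:def-k}.
Indeed, leaving aside the trivial case~\(a = 0\),
the differential has the form~\(\wedge^rV^\vee \otimes \cF \to \wedge^{r-j}V^\vee \otimes \cG\)
with~\(j \in \{1,2\}\) and~\(\operatorname{Hom}(\cF,\cG) \cong \wedge^jV^\vee\), see~\cite{Kap}.
Since~\(\wedge^rV^\vee\) occurs once in~\(\wedge^{r-j}V^\vee \otimes \wedge^jV^\vee\),
the differential is a multiple of the non-zero map~\eqref{eq:first-map}.
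If it vanished, the terms to its right would form an exact sequence,
whereas the classes of the bundles of Kapranov's exceptional collection are linearly independent in the Grothendieck group.
\end{remark}

\subsection{The algebra of truncations}

Let~\(\eps\) be a formal variable on which~\(\GL(V)\) acts trivially, and consider the sheaf of supercommutative algebras
\begin{equation*}
\cA \coloneqq \wedge^\bullet(\Bbbk\eps \oplus V^\vee) \otimes \Sy^\bullet\cU^\vee,
\end{equation*}
in which~\(\eps\) and~\(V^\vee\) are odd and~\(\cU^\vee\) is even.
We give~\(V^\vee\), \(\cU^\vee\), and~\(\eps\) the bidegrees~\((1,0)\), \((0,1)\), and~\((-1,1)\), respectively.
An element of~\(A^{a,b}\) then has the parity of~\(a\), and is uniquely written as
\begin{equation*}
\alpha + \eps\beta,
\qquad
\alpha \in \wedge^aV^\vee \otimes \Sy^bU^\vee,
\quad
\beta \in \wedge^{a+1}V^\vee \otimes \Sy^{b-1}U^\vee.
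\end{equation*}
Extend~\(\iota_u\) to an odd derivation and~\(\partial_u\) to an even derivation of~\(A\), both vanishing on~\(\eps\). Then
\begin{equation*}
D_u \coloneqq \iota_u + \eps\partial_u
\end{equation*}
is an odd derivation of bidegree~\((-1,0)\), linear in~\(u\).
These derivations form a \(\GL(V)\)-equivariant morphism~\(D \colon \cA \to \cA \otimes \cU^\vee\), and we define
\begin{equation*}
\cR \coloneqq \operatorname{Ker} D.
\end{equation*}
Being the common kernel of homogeneous derivations, \(\cR\) is a bigraded subalgebra of~\(\cA\).

\begin{proposition}
\label{prop:components}
If~\(2n-k \ge a \ge b \ge 0\), there is a \(\GL(V)\)-equivariant isomorphism~\(\cR^{a,b} \cong \cK^{a,b}\).
It takes~\(\alpha + \eps\beta\) to~\(\alpha\) if~\(b = 0\), and to~\(\beta\) if~\(b \ge 1\).
\end{proposition}

\begin{proof}
We have~\(D_u(\alpha + \eps\beta) = \iota_u\alpha + \eps(\partial_u\alpha - \iota_u\beta)\), so~\(R^{a,b}\) is given by the equations
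\begin{equation*}
\text{(i)}\quad \iota_i\alpha = 0,
\qquad\qquad
\text{(ii)}\quad \partial_i\alpha = \iota_i\beta,
\qquad\qquad 1 \le i \le k.
\end{equation*}
If~\(b = 0\), then~\(\beta = 0\), condition~(ii) is empty, and~(i) defines the kernel of~\eqref{eq:first-map}.

If~\(b = 1\), then~(ii) means that~\(\alpha = \sum_j x_j\iota_j\beta\).
Condition~(i) becomes~\(\iota_i\iota_j\beta = 0\) for all~\(i,j\), which again defines the kernel of~\eqref{eq:first-map}.

If~\(b \ge 2\), then by~\eqref{eq:hook} the element~\(\beta\) lies in the kernel of~\eqref{eq:first-map} exactly when~(ii) has a solution~\(\alpha\).
This solution is unique, because~\(\alpha\) is homogeneous of positive degree in the~\(x_i\). It remains to see that it satisfies~(i).
The expression
\begin{equation*}
\partial_i\partial_j\iota_l\alpha = \partial_i\iota_l\iota_j\beta
\end{equation*}
is symmetric in~\(i,j\) and skew-symmetric in~\(j,l\), hence zero.
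Since~\(\iota_l\alpha\) is homogeneous of degree~\(b \ge 2\) and all its second derivatives vanish, \(\iota_l\alpha = 0\).
\end{proof}

The fibers of~\(\cR\) are free algebras.

\begin{lemma}
\label{lem:free}
Let~\(q_1,\dots,q_k \in V^\vee\) be any linear forms with~\(q_i\vert_U = x_i\), and put
\begin{equation*}
y_i \coloneqq x_i + \eps q_i \in A^{0,1}.
\end{equation*}
Then~\(R = \Bbbk[y_1,\dots,y_k] \otimes \wedge^\bullet(\Bbbk\eps \oplus U^\perp)\).
In particular, \(\cR^{a,b} = 0\) if~\(b < 0\) or~\(a > 2n-k\).
\end{lemma}

\begin{proof}
The substitution~\(x_i \mapsto y_i\) is invertible,
so the supercommutative algebra~\(A\) is freely generated by the~\(y_i\), the~\(q_i\), the element~\(\eps\), and a basis of~\(U^\perp\).
The derivation~\(D_u\) vanishes on~\(\eps\) and~\(U^\perp\), while
\begin{equation*}
D_u(y_i) = \eps x_i(u) - \eps q_i(u) = 0,
\qquad
D_u(q_i) = x_i(u).
\end{equation*}
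In these generators, therefore, \(D_{e_i} = \partial/\partial q_i\), and~\(R\) consists of the elements that do not involve the~\(q_i\).
The last claim follows since~\(\dim U^\perp = 2n-k\).
\end{proof}

\section{Isotropic Grassmannians}

In this section we restrict~\(\cR\) to~\(\IGr(k,V)\), equip it with a differential, and prove Theorem~\ref{thm:main}.
We put~\(m \coloneqq n-k\), so that~\(\cS\) has rank~\(2m\).

\subsection{Secondary staircase complexes on~\texorpdfstring{\(\IGr(k,V)\)}{IGr(k,V)}}

Let~\(\eta\) be the section of~\(V^\vee \otimes \cU^\vee\) that corresponds to the morphism~\(\cU \to V^\vee \otimes \cO\), \(u \mapsto \iota_u\omega\). Then
\begin{equation*}
\theta \coloneqq \eta + \eps\omega
\end{equation*}
is an \(\Sp(V)\)-invariant section of~\(\cA^{1,1}\).

Let~\(U\) be isotropic. Complete~\(e_1,\dots,e_k\) to a symplectic basis of~\(V\). The dual basis gives decompositions
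\begin{equation*}
V^\vee = \langle q_1,\dots,q_k \rangle \oplus U^\perp,
\qquad
U^\perp = \langle p_1,\dots,p_k \rangle \oplus S,
\qquad
\omega = \sum_i q_i \wedge p_i + \omega_S,
\end{equation*}
where~\(q_i\vert_U = x_i\), \(p_i = \iota_i\omega\),
and~\(S\) with~\(\omega_S \in \wedge^2S\) is identified with the fiber of~\((\cS,\omega_\cS)\).
At this point~\(\eta = \sum x_ip_i\), so with the notation of Lemma~\ref{lem:free} we obtain
\begin{equation}
\label{eq:key}
\theta = \sum_i x_ip_i + \eps\sum_i q_ip_i + \eps\omega_S = \sum_i y_ip_i + \eps\omega_S.
\end{equation}
In particular, \(\theta\) is a section of~\(\cR^{1,1}\).
It is odd, so~\(\theta^2 = 0\), and left multiplication by~\(\theta\) is an \(\Sp(V)\)-equivariant differential on~\(\cR\).

This differential preserves~\(a - b\).
For~\(0 \le t \le 2n-k\) we define~\(\cK_t^\bullet\) as the direct summand of~\((\cR,\theta)\) on which~\(a - b = 2n-k-t\), graded by~\(b\).
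By Lemma~\ref{lem:free} its terms vanish unless~\(0 \le b \le t\),
and by Proposition~\ref{prop:components} the remaining terms are those of~\eqref{eq:kt}.

\begin{remark}
Explicitly, \(\theta(\alpha + \eps\beta) = \eta\alpha + \eps(\omega\alpha - \eta\beta)\),
and on~\(R^{a,b}\) Euler's formula gives~\(b\alpha = \sum x_i\iota_i\beta\).
So the first map in~\eqref{eq:kt} is~\(\alpha \mapsto \omega \wedge \alpha\), and for~\(b \ge 1\) the map~\(\cK^{a,b} \to \cK^{a+1,b+1}\) is
\begin{equation*}
\beta \mapsto \tfrac1b\,\omega \wedge \sum_i x_i\iota_i\beta - \eta \wedge \beta.
\end{equation*}
A combination of the same shape, on the dual bundles and for~\(k = 2\), is the starting point of~\cite[Section~2.2]{Nov}.
We will not need these formulas.
\end{remark}

\subsection{Cohomology of secondary staircase complexes on~\texorpdfstring{\(\IGr(k,V)\)}{IGr(k,V)}}

We compute the cohomology by exhibiting a two-term subcomplex that carries all of it.

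\begin{proposition}
\label{prop:two-term}
For~\(0 \le t \le 2n-k\) there is an \(\Sp(V)\)-equivariant quasi-isomorphism
\begin{equation*}
\Big\{ \wedge^{2m-t}\cS(-1) \xrightarrow{\ \omega_\cS\ } \wedge^{2m-t+2}\cS(-1) \Big\} \hookrightarrow \cK_t^\bullet,
\end{equation*}
where the complex on the left is placed in degrees~\(0\) and~\(1\).
\end{proposition}

\begin{proof}
The embedding~\(\cU \hookrightarrow \cU^\perp\) identifies~\(\cO(-1) = \wedge^k\cU\)
with a line subbundle of~\(\wedge^k\cU^\perp\), whose fiber is spanned by~\(\pi \coloneqq p_1 \cdots p_k\).
Multiply it by the subalgebra~\(\wedge^\bullet(\cO\eps \oplus \cU^\perp) \subset \cR\).
Since~\(p_i\pi = 0\), this multiplication descends to an equivariant embedding
\begin{equation}
\label{eq:embedding}
\wedge^\bullet(\cO\eps \oplus \cS) \otimes \cO(-1) \hookrightarrow \cR,
\qquad
\lambda \otimes \pi \mapsto \lambda\pi.
\end{equation}
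By~\eqref{eq:key} we have~\(\theta\lambda\pi = \eps\omega_S\lambda\pi\),
so~\eqref{eq:embedding} is a morphism of complexes if the differential on the left is multiplication by~\(\eps\omega_\cS\).

By Lemma~\ref{lem:free} and~\eqref{eq:key}, the fiber of~\((\cR,\theta)\), graded by~\(a\), is a tensor product of complexes:
\begin{equation*}
(R,\theta) =
\Big( \Bbbk[y_1,\dots,y_k] \otimes \wedge^\bullet\langle p_1,\dots,p_k \rangle,\ \sum_i y_ip_i \Big)
\otimes
\Big( \wedge^\bullet(\Bbbk\eps \oplus S),\ \eps\omega_S \Big).
\end{equation*}
The first factor is the Koszul complex of the regular sequence~\(y_1,\dots,y_k\).
Its cohomology is one-dimensional and is spanned by the class of~\(\pi\), see~\cite[Corollary~17.5]{Eis}.
By the K\"unneth formula, \eqref{eq:embedding} is a quasi-isomorphism.

Finally, \(\wedge^jS \cdot \pi\) has bidegree~\((j+k,0)\) and~\(\eps \cdot \wedge^{j+2}S \cdot \pi\) has bidegree~\((j+k+1,1)\).
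So the summand with~\(a - b = 2n-k-t\) corresponds to~\(j = 2m-t\).
\end{proof}

It remains to apply the Lefschetz isomorphisms of symplectic linear algebra:
\begin{equation}
\label{eq:lefschetz}
\omega_\cS^{\,j} \colon \wedge^{m-j}\cS \xrightarrow{\ \sim\ } \wedge^{m+j}\cS,
\qquad j \ge 0.
\end{equation}
See~\cite[Proposition~1.2.30]{Huy}; in a symplectic basis these maps are defined over~\(\mathbb{Q}\),
so the statement holds over any field of characteristic zero.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
By Proposition~\ref{prop:two-term}, the sheaves~\(\cH^0(\cK_t^\bullet)\) and~\(\cH^1(\cK_t^\bullet)\)
are the twists by~\(\cO(-1)\) of the kernel and the cokernel of
\begin{equation*}
L \coloneqq \omega_\cS \colon \wedge^{2m-t}\cS \to \wedge^{2m-t+2}\cS,
\end{equation*}
and the other cohomology sheaves vanish.

Let~\(t \le m\). In the chain
\begin{equation*}
\wedge^{t-2}\cS \xrightarrow{\ \omega_\cS\ }
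\wedge^{t}\cS \xrightarrow{\ \omega_\cS^{m-t}\ }
\wedge^{2m-t}\cS \xrightarrow{\ L\ }
\wedge^{2m-t+2}\cS
\end{equation*}
the middle arrow and the composition of all three arrows are isomorphisms by~\eqref{eq:lefschetz}.
Hence~\(L\) is surjective, and its kernel is isomorphic to the cokernel~\(\wedge^t_\Sp\cS\) of the first arrow.

Let~\(t \ge m+1\). Then~\(\omega_\cS^{t-m-1} \circ L\) is the isomorphism~\eqref{eq:lefschetz} with~\(j = t-m\).
So~\(L\) is injective, and it is an isomorphism for~\(t = m+1\).
For~\(m+2 \le t \le 2m+2\) its cokernel is~\(\wedge_\Sp^{2m+2-t}\cS\) by definition,
and for~\(t \ge 2m+3\) its target is zero.
Since~\(m = n-k\), this proves~\eqref{eq:cohomology}.
\end{proof}

\end{document}
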